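\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\im}{\operatorname{Im}}
\title{Askey-Wilson functions and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the meromorphic joint eigenfunctions of the Askey-Wilson second order difference operator and its modular partner, for $|q|=1$ and $q$ not a root of unity. For all parameter values we compute the dimension of every joint eigenspace with eigenvalues outside $[-2,2]^2$. Under a sharp Diophantine condition on $q$ and a nonresonance condition on the parameters, we determine the whole joint spectrum with multiplicities. Besides the eigenvalues of Ruijsenaars' $R$-function it contains uncountably many further points, which are described by an arithmetic criterion.
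\end{abstract}

\maketitle

{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] The modular pair of Askey-Wilson difference operators.
\item[{\S 3}] Small divisors.
\item[{\S 4}] Joint eigenfunctions of rank one.
\item[{\S 5}] The joint eigenspaces for arbitrary couplings.
\item[{\S 6}] The joint spectrum and exotic Askey-Wilson functions.
\item[{\S 7}] Appendix.
\end{enumerate}

\section{Introduction}

The purpose of this paper is to turn the known existence theorems for Askey-Wilson functions with $|q|=1$ into a classification.

Stokman \cite[Thm. 6.5]{S} constructed an eigenfunction of the Askey-Wilson operator for $|q|=1$ and generic parameters as a matrix coefficient of $\mathcal{U}_q(\mathfrak{sl}(2,\C))$. A single difference equation does not characterize such a function, and he pointed to the eigenfunctions that also satisfy the equation with modular inverted base as the better class. Ruijsenaars' $R$-function \cite{R2} belongs to this class, and van de Bult \cite{B} obtained it as a matrix coefficient of the modular double. See \cite{BRS} for further integral representations and \cite{GL} for multivariate analogues.

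The two equations have steps $\omega_1,\omega_2>0$. We take $\omega_1/\omega_2$ irrational, since otherwise solutions can be multiplied by nonconstant periodic functions. The eigenvalues of $R$ trace out the curve
\[
\Gamma=\{(2\cos(2\pi\lambda/\omega_2),\,2\cos(2\pi\lambda/\omega_1))\mid\lambda\in\C\}.
\]
Two questions arise. When is $R$ the only joint eigenfunction with its eigenvalues? Are there joint eigenvalues off $\Gamma$?

For a countable set of couplings, Ruijsenaars \cite{R3} obtained two elementary joint eigenfunctions by means of shift operators (see \cite{DK} for closed formulas when $0<q<1$). In the other direction, $R$ is essentially the Virasoro fusion kernel \cite{Ro}, and Eberhardt \cite[\S 3.5]{E} proved that this kernel is, up to normalization, the only solution of its system of shift equations that is meromorphic in all momenta. That theorem concerns families over the whole parameter space, with eigenvalues on $\Gamma$. We fix the couplings and an arbitrary pair of eigenvalues, and we impose no condition on growth, parity or poles.

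In the first part of the paper we answer both questions for all irrational $\omega_1/\omega_2$, all complex couplings and all eigenvalues outside the square $[-2,2]^2$, see Theorem \ref{main1}. The joint eigenspace vanishes off $\Gamma$. On $\Gamma$ it is one dimensional, except on an explicit locus where it is two dimensional.

Inside the square one would expect the joint eigenvalues to lie on $\Gamma$ as well. In the second part we show that this is false, and we find the correct statement, see Theorem \ref{main2}. Under a Diophantine condition on $\omega_1/\omega_2$ and a nonresonance condition on the four dual couplings, $(2\cos(2\pi\lambda/\omega_2),2\cos(2\pi\mu/\omega_1))$ is a joint eigenvalue if and only if
\[
\lim_{N\to\infty}\ \min_{\pm}\ \min_{|m|,|n|\leq N}|\lambda\pm\mu-m\omega_1-n\omega_2|^{1/N}=0\qquad(m,n\in\Z).
\]
The theorem also gives all multiplicities. The criterion holds for an uncountable dense set of points of the square that are not on $\Gamma$. Each hypothesis excludes only a set of values of Hausdorff dimension zero, and the Diophantine condition is necessary for the criterion to hold. The cases that remain open are listed in Remark \ref{open}.

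The proofs use the standard observation that zeros and poles cannot propagate along a dense orbit, together with small divisor estimates of the kind studied in \cite{HL}, \cite{DLPS} and \cite{DV}. The new eigenfunctions come from the fact that $\Gamma$ meets the square in a dense Lissajous curve, and that $R$ takes the same value on the two branches through each double point. We change branch infinitely often and pass to the limit, in the spirit of the method of fast approximation of Anosov and Katok \cite{AK}.

\section{The modular pair of Askey-Wilson difference operators}

Throughout, $\omega_1,\omega_2>0$ have irrational ratio. We write
\[
\omega=\tfrac12(\omega_1+\omega_2),\qquad h=\tfrac12\omega_1,\qquad \Lambda=\Z\omega_1+\Z\omega_2,\qquad (T_if)(z)=f(z+\omega_i),
\]
\[
\e(z)=\exp(2\pi iz/\omega_2),\qquad s(z)=2\sin(2\pi z/\omega_2),\qquad c(z)=2\cos(2\pi z/\omega_2).
\]
A tilde indicates that $\omega_1$ and $\omega_2$ are interchanged. We view $\omega_2$-periodic functions as functions of $x=\e(z)$. Then $T_1$ acts by $x\mapsto qx$ with $q=\e(\omega_1)$, and $x=0$ corresponds to $\im z=+\infty$. Since $\Lambda$ is dense in $\R$, a $\Lambda$-invariant discrete set is empty and a $\Lambda$-periodic meromorphic function is constant.

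\subsection{The operators.}
For couplings $\gamma=(\gamma_0,\dots,\gamma_3)\in\C^4$, the dual couplings are
\[
\wh\gamma_0=\tfrac12(\gamma_0+\gamma_1+\gamma_2+\gamma_3),\qquad \wh\gamma_j=\gamma_0+\gamma_j-\wh\gamma_0\quad(j=1,2,3).
\]
A hat indicates that $\gamma$ is replaced by $\wh\gamma$. Put $a_j=\omega+\gamma_j$ and $\rho=\omega+\wh\gamma_0$. For $S\subseteq\{0,1,2,3\}$ put
\[
B_S(z)=\prod_{j\in S}2\sin\bigl(\pi(z+a_j)/\omega_2\bigr),\qquad B=B_{\{0,1,2,3\}},\qquad A(z)=\frac{B(z)}{s(z)s(z+h)}.
\]
The Askey-Wilson operator $\D=\D_\gamma$ is
\[
\D=A(z)(T_1-1)+A(-z)(T_1^{-1}-1)+c(\rho).
\]
The functions $A(\pm z)$ are rational in $x$, with value $\e(\mp\rho)$ at $x=0$.

\begin{defi}
For $\lambda,\mu\in\C$, let $V(\lambda,\mu)$ be the space of meromorphic functions $f$ on $\C$ satisfying
\[
\D f=c(\lambda)f,\qquad \wt\D f=\wt c(\mu)f.
\]
We write $V(\lambda)=V(\lambda,\lambda)$. The pair $(\lambda,\mu)$ is \emph{matched} if $\lambda+\mu\in\Lambda$ or $\lambda-\mu\in\Lambda$.
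\end{defi}
A pair is matched if and only if $(c(\lambda),\wt c(\mu))\in\Gamma$. We may therefore normalize matched pairs by $\mu=\lambda$.

Put $(\partial f)(z)=(f(z+h)-f(z-h))/s(z)$ and $\kappa=c(\lambda)-c(\rho)$. The equation $\D f=c(\lambda)f$ then reads
\begin{equation}\label{fact}
B(z)\,\partial f(z+h)-B(-z)\,\partial f(z-h)=\kappa\,s(z)f(z).
\end{equation}

Let $G$ be the hyperbolic gamma function \cite{R1}, with its argument rotated as in \cite{S}. It is meromorphic and symmetric in $\omega_1,\omega_2$, and it satisfies $G(z)G(-z)=1$ and $G(z+\omega_1)=2\cos(\pi(z+h)/\omega_2)G(z)$. Set
\[
\Phi_S(z)=\prod_{j\in S}G(z-\gamma_j)G(-z-\gamma_j),\qquad r_S=\frac{T_1\Phi_S}{\Phi_S}=\frac{B_S(-z-\omega_1)}{B_S(z)},\qquad \rho_S=\rho-\sum_{j\in S}\gamma_j.
\]
Then $r_S$ is rational in $x$, with value $\e(\rho-\rho_S)$ at $x=0$. As $S$ runs over the subsets of even cardinality, $\rho_S$ runs over the eight numbers $\omega\pm\wh\gamma_j$. Let $\gamma^S$ be obtained from $\gamma$ by changing the signs of the $\gamma_j$ with $j\in S$. The following facts are classical, cf. \cite{AW}, \cite{R3}.

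\begin{lem}\label{classical}
{\bf (i)} If $|S|$ is even, then $\Phi_S^{-1}\circ\D_\gamma\circ\Phi_S=\D_{\gamma^S}$.

{\bf (ii)} $\partial\circ\D_\gamma=\D_{\gamma+(h,h,h,h)}\circ\partial$.

{\bf (iii)} $\D$ acts triangularly on $1,c(z),c(z)^2,\dots$, with diagonal entries $c(\rho+n\omega_1)$, $n\geq0$.
\end{lem}
\begin{proof}
In {\bf (i)} the coefficients of $T_1^{\pm1}$ agree by the formula for $r_S$. The remaining coefficient $c(\rho)-A(z)-A(-z)$ vanishes at $x=0,\infty$ and has at most simple poles, located in $\pm h+\frac12\omega_2\Z$. Its residues depend on $\gamma$ only through $\prod_j\cos(\pi\gamma_j/\omega_2)$ and $\prod_j\sin(\pi\gamma_j/\omega_2)$. It is thus invariant under even sign changes.

By \eqref{fact}, $\D-c(\rho)=L\partial$ with $(Lg)(z)=(B(z)g(z+h)-B(-z)g(z-h))/s(z)$. Both $\partial$ and $L$ act on polynomials in $c(z)$. The first lowers the degree by one and the second raises it by at most one. Letting $x\to0$ gives {\bf (iii)}. Finally, $\partial L$ and $\D_{\gamma+(h,h,h,h)}-c(\rho)$ have the same coefficients of $T_1^{\pm1}$ and both map $1$ to a constant. Their difference is a constant, which is zero by letting $x\to0$. This gives {\bf (ii)}.
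\end{proof}

\subsection{Existence of joint eigenfunctions.}
We use the following result of Ruijsenaars \cite{R2}, see also \cite[\S 3]{B}, where the arguments are $iz$ and $i\lambda$. There is a nonzero meromorphic function $R(\gamma;z,\lambda)$ on $\C^6$ such that
\begin{equation}\label{four}
\D_\gamma^zR=c(\lambda)R,\qquad \wt\D_\gamma^zR=\wt c(\lambda)R,\qquad
\D_{\wh\gamma}^\lambda R=c(z)R,\qquad \wt\D_{\wh\gamma}^\lambda R=\wt c(z)R.
\end{equation}
The superscript indicates the variable on which the operator acts.

Given any $\gamma$, restrict $R$ to a generic complex line through $\gamma$ and take the leading Laurent coefficient at $\gamma$. This is a nonzero meromorphic solution of \eqref{four} on $\C^2$, which we denote by $R(z,\lambda)$. Taking the leading Laurent coefficient in $\lambda$ as well, we obtain
\begin{equation}\label{exist}
V(\lambda)\neq0\qquad\text{for all }\gamma\in\C^4,\ \lambda\in\C.
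\end{equation}

\subsection{The matrix form of the equations.}
Write $\D f=c(\lambda)f$ as $T_1^2f=m_1T_1f-m_0f$, and put
\[
M=M_\lambda=\begin{pmatrix}0&1\\-m_0&m_1\end{pmatrix},\qquad
F_f=\begin{pmatrix}f&T_2f\\T_1f&T_1T_2f\end{pmatrix}.
\]
The matrix $M$ is rational in $x$ and regular at $x=0$, where its eigenvalues are $\e(\rho\pm\lambda)$. For $f\in V(\lambda,\mu)$ we have
\begin{equation}\label{matrix}
T_1F_f=M_\lambda F_f,\qquad T_2F_f=F_f\wt M_\mu^{\,t}.
\end{equation}
Since $\det M=A(-z-\omega_1)/A(z+\omega_1)$, the function
\begin{equation}\label{Delta}
\Delta(z)=s(z+\tfrac12\omega_1)\,\wt s(z+\tfrac12\omega_2)\prod_{j=0}^3\frac{G(z-\gamma_j)}{G(z+2\omega+\gamma_j)}
\end{equation}
satisfies $T_1\Delta=(\det M)\Delta$ and $T_2\Delta=(\det\wt M)\Delta$.

We say that a nonzero $f\in V(\lambda,\mu)$ has \emph{rank one} if $\det F_f=0$. Equivalently, $T_1f/f$ is $\omega_2$-periodic.

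\begin{lem}\label{isotropic}
If $\dim V(\lambda,\mu)\geq2$, then $V(\lambda,\mu)$ contains an element of rank one.
\end{lem}
\begin{proof}
Let $f,g$ be linearly independent elements. We may assume $\det F_g\neq0$. Then $\det(F_f-tF_g)/\det F_g$ is a monic quadratic polynomial in $t$. By \eqref{matrix} its coefficients are $\Lambda$-periodic, hence constant. For a root $t$, the function $f-tg$ has rank one.
\end{proof}

\subsection{Poles and parity.}
Put $Z=\bigcup_j(\pm a_j+\Lambda)$. For $\xi=k\omega_1+l\omega_2\in\frac12\Lambda$ with $k,l\in\frac12\Z$, write $\xi'=k\omega_1-l\omega_2$. We call $\gamma$ \emph{reflectionless} if $\gamma_0,\dots,\gamma_3$ represent the four classes of $\frac12\Lambda/\Lambda$. In that case $2\wh\gamma_0\in\Lambda$.

\begin{prop}\label{parity}
Let $f\in V(\lambda,\mu)$. The poles of $f$ lie in $Z$, and $f(\xi)=f(\xi')=f(-\xi')$ for all $\xi\in\frac12\Lambda\setminus Z$. If $\gamma$ is not reflectionless, then $f$ is even.
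\end{prop}
\begin{proof}
Let $O$ be a coset of $\Lambda$ outside $Z$, and put $\nabla=s(z+h)^{-1}(T_1-1)$. For any solution $g$ of $\D g=c(\lambda)g$, equation \eqref{fact} gives
\begin{equation}\label{system}
T_1g=g+s(z+h)\nabla g,\qquad B(z)\nabla g(z)-B(-z)\nabla g(z-\omega_1)=\kappa\,s(z)g(z).
\end{equation}
So $T_1$ transforms $(g,\nabla g)$ by a matrix that is holomorphic and invertible at all points of $O$. This applies to $g=f$ and to $g=\wt\nabla f$, because $\wt\nabla$ commutes with $\D$. Moreover $\nabla$ and $\wt\nabla$ commute, and the periods may be interchanged. Hence the least of the orders of $f,\nabla f,\wt\nabla f,\nabla\wt\nabla f$ is the same at all points of $O$. As $O$ is not discrete, these four functions have no poles in $O$.

Now let $\xi=k\omega_1+l\omega_2\in O\subset\frac12\Lambda$. Put $z_0=l\omega_2$ and $g(z)=f(z)-f(2z_0-z)$. Then $\D g=c(\lambda)g$, the functions $g$ and $\nabla g$ are regular on $O$, and
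\[
g(2z_0-z)=-g(z),\qquad \nabla g(2z_0-\omega_1-z)=-\nabla g(z).
\]
Suppose $k\in\Z$. Then $g(z_0)=0$. Since $s(z_0)=0$ and $B(z_0)=B(-z_0)\neq0$, \eqref{system} gives $\nabla g(z_0)=\nabla g(z_0-\omega_1)=-\nabla g(z_0)$. Suppose instead $k\notin\Z$. Then $\nabla g(z_0-h)=0$, and \eqref{system} gives $g(z_0-h)=g(z_0+h)=-g(z_0-h)$.

In both cases $(g,\nabla g)$ vanishes at one point of $\xi+\Z\omega_1$, hence at all of them. Thus $f(\xi)=f(-\xi')$. Interchanging the periods gives $f(\xi)=f(\xi')$. Consequently $f(\xi)=f(-\xi)$ on $O$, so $f$ is even. Such a coset $O$ exists unless $\gamma$ is reflectionless.
\end{proof}

\section{Small divisors}

In this section we collect the arithmetic input. For $m,n\in\frac12\Z$ put $\|m\omega_1+n\omega_2\|=\max(|m|,|n|)$, and for $\xi\in\C$ put
\[
d_N(\xi)=\min\{|\xi-\nu|\mid\nu\in\Lambda,\ \|\nu\|\leq N\}.
\]

\begin{defi}
A sequence $\epsilon_N$ is \emph{negligible} if $|\epsilon_N|^{1/N}\to0$. A number $\xi\in\C$ is \emph{resonant} if $\liminf_Nd_N(\xi)^{1/N}=0$. We say that condition \textup{(D)} holds if there is a $C$ such that $|\nu|\geq e^{-C\|\nu\|}$ for all nonzero $\nu\in\Lambda$.
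\end{defi}
The resonant numbers form a subset of $\R$ of Hausdorff dimension zero. It contains $\Lambda$, and it is stable under $\xi\mapsto-\xi$ and under translation by $\Lambda$. Condition (D) is equivalent to $\liminf_n|q^n-1|^{1/n}>0$. It holds in particular whenever $\omega_1/\omega_2$ is not a Liouville number.

Write $\langle u\rangle=\min(1,|u|)$. For each $\xi\in\C$ there is clearly a positive integer $C$ such that
\begin{equation}\label{link}
\langle q^n-\e(\xi)\rangle\geq C^{-1}d_{CN}(\xi)\qquad(N\geq1,\ |n|\leq N).
\end{equation}
The next estimate is of Hardy-Littlewood type, cf. \cite{HL}, \cite{DLPS}. We prove it in the appendix.

\begin{lem}\label{product}
Assume \textup{(D)}. There is a $C$ such that, for every $y\in\C$ and every set $I$ of $N\geq1$ consecutive integers,
\[
\prod_{n\in I}\langle q^n-y\rangle\geq e^{-CN}\min_{n\in I}\langle q^n-y\rangle.
\]
\end{lem}

\begin{lem}\label{laurent}
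Assume \textup{(D)}. Let $K(x)$ be a square matrix that is holomorphic near $x=0$, and let $\e(\xi_1),\dots,\e(\xi_p)$ be the eigenvalues of $K(0)$. If $Y(qx)=K(x)Y(x)$ has a nonzero meromorphic solution on a punctured disc around $0$, then $\min_jd_N(\xi_j)$ is negligible.
\end{lem}
\begin{proof}
We may assume that no $\xi_j$ lies in $\Lambda$. Near $0$ the set of poles of $Y$ is invariant under $x\mapsto qx$, hence empty. Expand $Y=\sum_{n\in\Z}Y_nx^n$ and $K=\sum_{k\geq0}K_kx^k$. After rescaling $x$ we have $\sum_{k\geq1}\|K_k\|\leq1$. Put $\sigma_n=\sup_{m\leq n}\|Y_m\|$. The principal part of $Y$ converges for all $x\neq0$, so $\sigma_{-N}$ is negligible.

From $(q^n-K_0)Y_n=\sum_{k\geq1}K_kY_{n-k}$ and Cramer's rule we get
\[
\sigma_n\prod_j\langle q^n-\e(\xi_j)\rangle\leq C\sigma_{n-1}\qquad(n\in\Z).
\]
In particular $\sigma_0>0$, since otherwise $Y=0$. Multiplying these inequalities for $-N<n\leq0$ shows that $\prod_j\prod_{-N<n\leq0}\langle q^n-\e(\xi_j)\rangle$ is negligible. The claim now follows from Lemma \ref{product}, \eqref{link} and the monotonicity of $d_N$ in $N$.
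\end{proof}

\begin{lem}\label{chain}
Assume \textup{(D)}. Let $\lambda\pm\mu\notin\Lambda$ and let $\min_\pm d_N(\lambda\pm\mu)$ be negligible. Then for all large $k$ we can write
\[
\lambda+(-1)^k\mu=\nu_k+\epsilon_k,\qquad\nu_k\in\Lambda,
\]
where $N_k=\|\nu_k\|$ is strictly increasing, $|\epsilon_k|$ is decreasing, and $|\epsilon_k|^{1/N_{k+1}}\to0$. In particular, $2\lambda$ is resonant.
\end{lem}
\begin{proof}
The positive numbers $\delta_N=\min_\pm d_N(\lambda\pm\mu)$ decrease to zero. Let $N_1<N_2<\cdots$ be the indices at which they drop. Then $\lambda+\sigma_k\mu=\nu_k+\epsilon_k$ for some sign $\sigma_k$, with $\|\nu_k\|=N_k$ and $|\epsilon_k|=\delta_{N_k}=\delta_{N_{k+1}-1}$. Hence $|\epsilon_k|^{1/N_{k+1}}\to0$.

If $\sigma_k=\sigma_{k+1}$, then $0<|\nu_{k+1}-\nu_k|\leq2|\epsilon_k|$, which contradicts (D) for large $k$. So the signs eventually alternate, and we shift the index if necessary. The last assertion follows from $|2\lambda-\nu_k-\nu_{k+1}|\leq2|\epsilon_k|$.
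\end{proof}

A nonzero function $f$ solves $\D f=c(\lambda)f$ if and only if $r=T_1f/f$ solves the Riccati equation
\begin{equation}\label{riccati}
r\,T_1r-m_1r+m_0=0.
\end{equation}

\begin{lem}\label{local}
Suppose that $\lambda\notin\R$, or that \textup{(D)} holds and $2\lambda$ is not resonant. Then \eqref{riccati} has solutions $r_\pm(x)$ that are holomorphic near $x=0$, with $r_\pm(0)=\e(\rho\pm\lambda)$.
\end{lem}
\begin{proof}
Put $y_\pm=\e(\rho\pm\lambda)$. Suppose first that $\lambda\notin\R$. Replace $m_i(x)$ by $m_i(\epsilon x)$, and regard \eqref{riccati} as an equation in the Banach algebra of bounded holomorphic functions on the unit disc. For $\epsilon=0$ it has the solution $y_\pm$. The derivative there is $y_\pm T_1-y_\mp$, which is invertible because $T_1$ is an isometric automorphism and $|y_+|\neq|y_-|$. The implicit function theorem gives a solution for small $\epsilon\neq0$, and rescaling $x$ gives $r_\pm$.

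In the second case we set $r_\pm=y_\pm u(qx)/u(x)$ with $u=\sum_{n\geq0}u_nx^n$ and $u_0=1$. Then \eqref{riccati} becomes a recursion
\[
(q^n-1)(q^n-y_\mp/y_\pm)u_n=\sum_{k=1}^nb_{n,k}u_{n-k},\qquad|b_{n,k}|\leq C^k.
\]
By induction, $|u_n|\prod_{k=1}^n\langle q^k-1\rangle\langle q^k-y_\mp/y_\pm\rangle\leq(2C)^n$. By Lemma \ref{product}, (D) and \eqref{link}, the product is at least $e^{-C'n}$. So $u$ converges near $0$.
\end{proof}

\section{Joint eigenfunctions of rank one}

In this section we show that an even joint eigenfunction of rank one ties $\lambda$ to the dual couplings. The proof begins with a symmetric version of the divisibility argument used to find $q$-hypergeometric solutions of difference equations \cite{APP}.

\begin{prop}\label{rankone}
Let $f$ be a nonzero even meromorphic solution of $\D f=c(\lambda)f$ such that $r=T_1f/f$ is $\omega_2$-periodic. Then there is a subset $S$ of even cardinality with the following properties.

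{\bf (i)} If $r$ is rational in $x$, then its value at $x=0$ is $\e(\rho-\rho_S-n\omega_1)$ for some $n\in\Z_{\geq0}$.

{\bf (ii)} If \textup{(D)} holds, then $\min_\pm d_N(\rho_S\pm\lambda)$ is negligible.

{\bf (iii)} In all cases, one of the two numbers $\rho_S\pm\lambda$ is resonant.
\end{prop}
\begin{proof}
Put $u(z)=\frac12(f(z+h)+f(z-h))$. The functions $u$ and $\partial f$ are even, they are not both zero, and their ratio is $\omega_2$-periodic. So we can write $(u,\partial f)=g\cdot(U,W)$, where $g$ is even and meromorphic, and $U,W$ are entire functions of $c(z)$ without common zeros. If $r$ is rational, we take polynomials in $c(z)$. With $P_0(z)=U(z-h)+\frac12s(z-h)W(z-h)$ we have
\begin{equation}\label{fP}
f(z)=g(z-h)P_0(z)=g(z+h)P_0(-z),
\end{equation}
and $P_0(-z)$ has no zero in common with $W(z+h)$. Equation \eqref{fact} becomes
\begin{equation}\label{div}
B(z)P_0(z)W(z+h)-B(-z)P_0(-z)W(z-h)=\kappa\,s(z)P_0(z)P_0(-z).
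\end{equation}
Hence $B(z)P_0(z)/P_0(-z)$ is entire. The polar divisor of the periodic function $P_0(z)/P_0(-z)$ is therefore the zero divisor of $B_S(z)$ for some $S$, and its zero divisor is that of $B_S(-z)$. So there exist subsets $S$ for which
\begin{equation}\label{admissible}
P(z)=\frac{P_0(z)}{B_S(-z)}\ \text{ is entire,}\qquad \frac{P(z)}{P(-z)}\ \text{ is entire without zeros.}
\end{equation}
Choose a maximal such $S$. Note that $T_2P=(-1)^{|S|}P$.

We claim that $P$ has even order at each $z_0\in\{0,\frac12\omega_2\}$. With the $\omega_2$-periodic function $X=B_{S^c}P$, equation \eqref{div} reads
\[
X(z)W(z+h)-X(2z_0-z)W(z-h)=\kappa\,s(z)P(z)P(-z).
\]
Suppose that $P$ has odd order $m$ at $z_0$. Then $P_0(-z_0)=0$, so $W(z_0-h)=W(z_0+h)\neq0$. If $B_{S^c}(z_0)\neq0$, the left hand side has order exactly $m$ at $z_0$, whereas the right hand side has order at least $2m+1$. Thus $z_0+a_j\in\Z\omega_2$ for some $j\notin S$. But then $B_{\{j\}}$ is even or odd and divides $P$, so $S\cup\{j\}$ satisfies \eqref{admissible}. This contradiction proves the claim.

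It follows that $P(z)/P(-z)$ equals $1$ at $z=0$ and $(-1)^{|S|}$ at $z=\frac12\omega_2$. Hence $P(z)/P(-z)=x^k\exp\phi(z)$, where $\phi$ is odd, entire and $\omega_2$-periodic, and $k\equiv|S|$ modulo $2$. By \eqref{fP},
\begin{equation}\label{normal}
r=r_S\,x^k\exp(\phi)\,T_1P/P.
\end{equation}
The vector $Y=(P,rP)^t$ is holomorphic for $\im z$ large, and it satisfies
\begin{equation}\label{Y}
KY=x^k\exp(\phi)\,T_1Y,\qquad K=r_S^{-1}M.
\end{equation}
Its zero set in this region is $\Lambda$-invariant, hence empty. Take logarithms of norms in \eqref{Y} and average over $|x|=\epsilon$. The matrices $K^{\pm1}$ are bounded near $x=0$, and $\phi$ has mean zero. So $k\log\epsilon$ is bounded as $\epsilon\to0$. Thus $k=0$ and $|S|$ is even. Note that $K(0)$ has eigenvalues $\e(\rho_S\pm\lambda)$.

{\bf (i)} Here $P$ is a Laurent polynomial in $x$, so $\phi=0$ and $P$ is a polynomial in $c(z)$. If $n$ is its degree, the assertion follows from \eqref{normal}.

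{\bf (ii)} By (D), dividing the $n$th Laurent coefficient of $\phi$ by $q^n-1$ for $n\neq0$ gives a holomorphic function $\chi$ on $\C\setminus\{0\}$ with $T_1\chi-\chi=\phi$. Apply Lemma \ref{laurent} to $\exp(\chi)Y$.

{\bf (iii)} By {\bf (ii)} we may assume that (D) fails. Then there are reduced fractions $p/N$, with $N\to\infty$, along which $N\omega_1/\omega_2-p$ is negligible. We work along this sequence. Iterating \eqref{Y} gives $K^{(N)}(x)Y(x)=\exp(\phi^{(N)}(x))Y(q^Nx)$, where
\[
K^{(N)}(x)=K(q^{N-1}x)\cdots K(x),\qquad\phi^{(N)}(x)=\sum_{j=0}^{N-1}\phi(q^jx).
\]
The $n$th Laurent coefficient of $\phi^{(N)}$ is that of $\phi$ times $(q^{nN}-1)/(q^n-1)$. This factor is $O(N^2|q^N-1|)$ for $0<|n|<N$, and its modulus is always at most $N$. As $\phi$ is holomorphic on $\C\setminus\{0\}$, it follows that $\phi^{(N)}$ is uniformly negligible on a fixed small circle. So is $(K^{(N)}-1)Y$.

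Since $Y$ has no zeros on the circle and $\|K^{(N)}\|\leq C^N$, also $\det(K^{(N)}-1)$ is uniformly negligible there. By the maximum principle, its value
\[
\bigl(\e(N(\rho_S+\lambda))-1\bigr)\bigl(\e(N(\rho_S-\lambda))-1\bigr)
\]
at $x=0$ is negligible. For one sign and along a subsequence, $(\rho_S\pm\lambda)/\omega_2-j/N$ is thus negligible for suitable integers $j=O(N)$. Write $j=mp+nN$ with integers $0\leq m<N$ and $n=O(N)$. Then $\rho_S\pm\lambda-m\omega_1-n\omega_2$ is negligible, as required.
\end{proof}

Lemma \ref{isotropic}, Proposition \ref{parity} and part {\bf (iii)} give a first uniqueness result. It needs no Diophantine condition on $\omega_1/\omega_2$.

\begin{cor}\label{unique}
If $\gamma$ is not reflectionless and none of the eight numbers $\omega+\lambda\pm\wh\gamma_j$ is resonant, then $\dim V(\lambda,\mu)\leq1$ for all $\mu\in\C$.
\end{cor}

\section{The joint eigenspaces for arbitrary couplings}

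In this section $\gamma\in\C^4$ is arbitrary.

\begin{defi}\label{degenerate}
We call $(\gamma,\lambda)$ \emph{degenerate} if at least one of the following conditions holds.

{\bf a.} $\gamma$ is reflectionless.

{\bf b.} Two of the eight numbers $\lambda\pm\wh\gamma_j$ are of the form $m\omega_1+n\omega_2$ and $m'\omega_1+n'\omega_2$, with $m,n,m',n'\in\frac12+\Z$, $mm'<0$ and $nn'<0$.
\end{defi}

A subset of $\{\pm\}^2$ on which neither coordinate is constant contains two opposite elements. Condition {\bf b} is therefore equivalent to
\begin{equation}\label{star}
\{\lambda,-\lambda\}\subset\bigcup_{|S|\text{ even}}(\rho_S+\Z_{\geq0}\omega_1+\Z\omega_2)\ \cap\ \bigcup_{|S|\text{ even}}(\rho_S+\Z\omega_1+\Z_{\geq0}\omega_2).
\end{equation}

\begin{lem}\label{split}
If $(\gamma,\lambda)$ is degenerate and $2\lambda\notin\Lambda$, then \eqref{riccati} has solutions $r_\pm$ that are rational in $x$, with $r_\pm(0)=\e(\rho\pm\lambda)$.
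\end{lem}
\begin{proof}
Assume {\bf b}, and write $\mp\lambda\in\rho_S+n\omega_1+\Z\omega_2$ with $|S|$ even and $n\geq0$. Since $2\rho_S\notin\Lambda$, the numbers $c(\rho_S+k\omega_1)$ are distinct. By Lemma \ref{classical} there is a polynomial $P$ of degree $n$ in $c(z)$ with $\D(\Phi_SP)=c(\lambda)\Phi_SP$. Take $r_\pm=r_S\,T_1P/P$.

For {\bf a} we use shift operators, as in \cite{R3}. Consider the set of reflectionless $\gamma$ for which the assertion holds for all $\lambda$ with $2\lambda\notin\Lambda$. It contains the free couplings
\begin{equation}\label{free}
\gamma=(-\omega,-\tfrac12\omega_1,-\tfrac12\omega_2,0),
\end{equation}
for which $\D=T_1+T_1^{-1}$ and $\rho=0$. It is stable under permutations. It is stable under $\gamma_j\mapsto\gamma_j\pm\omega_2$, which changes the sign of $\D$ and shifts $\rho$ by $\pm\frac12\omega_2$. It is stable under even sign changes, by Lemma \ref{classical}{\bf (i)}.

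It is also stable under translation by $(h,h,h,h)$, by Lemma \ref{classical}{\bf (ii)}. Indeed, if $T_1f=r_\pm f$, then $\partial f(z)=f(z-h)(r_\pm(z-h)-1)/s(z)$. Here $\e(\rho\pm\lambda)\neq1$ because $2\rho\in\Lambda$. So $T_1\partial f/\partial f$ is rational, with value $\e(\rho+\omega_1\pm\lambda)$ at $x=0$.

These operations generate the translations by $\omega_1v$ for all $v\in\Z^4$ with even coordinate sum. Changing the signs of the second and fourth entries of \eqref{free} adds $\omega_1$ to a single entry. Hence every reflectionless $\gamma$ is reached.
\end{proof}

\begin{thm}\label{main1}
Let $\gamma\in\C^4$. Suppose that $\lambda$ and $\mu$ are not both real, or that \textup{(D)} holds and neither $2\lambda$ nor $2\mu$ is resonant.

{\bf (i)} If $(\lambda,\mu)$ is not matched, then $V(\lambda,\mu)=0$.

{\bf (ii)} If $\mu=\lambda$, then $\dim V(\lambda)=2$ when $(\gamma,\lambda)$ is degenerate, and $\dim V(\lambda)=1$ otherwise.
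\end{thm}
\begin{proof}
We work in a half plane $\im z>y_0$ with $y_0$ large. Every continuous function $\psi$ on a horizontal line satisfies
\begin{equation}\label{mean}
\int_z^{z+\omega_2}(T_1\psi-\psi)=\int_z^{z+\omega_1}(T_2\psi-\psi).
\end{equation}
Interchanging the periods if necessary, we may assume that Lemma \ref{local} applies to $\lambda$. The matrix $Q=\left(\begin{smallmatrix}1&1\\r_+&r_-\end{smallmatrix}\right)$ is then invertible near $x=0$, and $MQ=(T_1Q)\operatorname{diag}(r_+,r_-)$.

Suppose first that $\lambda\notin\R$ and $\mu\in\R$, and that $0\neq f\in V(\lambda,\mu)$. A nonzero row $\varphi$ of $Q^{-1}F_f$ satisfies $T_1\varphi=r_\pm\varphi$ and $T_2\varphi=\varphi\wt M^t$, so it has no zeros or poles. Apply \eqref{mean} to $\psi=\log\|\varphi\|$. The left hand side equals $-2\pi\im(\rho\pm\lambda)$. Both eigenvalues of $\wt M$ at $\im z=+\infty$ have modulus $\exp(-2\pi\im\rho/\omega_1)$. For a suitable norm and large $\im z$, the right hand side is therefore arbitrarily close to $-2\pi\im\rho$. This contradicts $\lambda\notin\R$.

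In all other cases Lemma \ref{local} also provides $\wt r_\pm$ and $\wt Q$ for the second equation. For $f\in V(\lambda,\mu)$, the entries $\varphi_{\sigma\sigma'}$ of $Q^{-1}F_f(\wt Q^t)^{-1}$ satisfy
\[
T_1\varphi_{\sigma\sigma'}=r_\sigma\varphi_{\sigma\sigma'},\qquad T_2\varphi_{\sigma\sigma'}=\wt r_{\sigma'}\varphi_{\sigma\sigma'},\qquad f=\sum_{\sigma,\sigma'=\pm}\varphi_{\sigma\sigma'}.
\]
The first two equations determine $\varphi_{\sigma\sigma'}$ up to a constant factor. If it is nonzero, it has no zeros or poles, and \eqref{mean} with $\psi=\log\varphi_{\sigma\sigma'}$ gives
\[
\rho+\sigma\lambda+n\omega_2=\rho+\sigma'\mu+m\omega_1
\]
for some integers $m,n$. This proves {\bf (i)}.

Now let $\mu=\lambda$. Since $2\lambda\notin\Lambda$, we have $\varphi_{+-}=\varphi_{-+}=0$. Together with \eqref{exist} this gives $1\leq\dim V(\lambda)\leq2$.

Suppose that the dimension is two and that $\gamma$ is not reflectionless. Then $V(\lambda)$ contains nonzero $f_\pm$ with $T_1f_\pm=r_\pm f_\pm$ and $T_2f_\pm=\wt r_\pm f_\pm$. So $r_\pm$ extends to an $\omega_2$-periodic meromorphic function on $\C$. By Proposition \ref{parity}, $f_\pm$ is even, whence $r_\pm(z)r_\pm(-z-\omega_1)=1$. Thus $r_\pm$ is regular at $x=\infty$ as well as at $x=0$, and it is rational. Proposition \ref{rankone}{\bf (i)}, applied to both signs and both periods, gives \eqref{star}.

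Conversely, let $(\gamma,\lambda)$ be degenerate. By Lemma \ref{split} we may choose $r_\pm$ and $\wt r_\pm$ rational. Then $\varphi_{++}$ and $\varphi_{--}$ are meromorphic on $\C$ and lie in $V(\lambda)$. For $0\neq f\in V(\lambda)$ one of them, say $\varphi=\varphi_{\sigma\sigma}$, is nonzero. With $\Delta$ as in \eqref{Delta}, put
\[
\varphi^*=\frac{\Delta}{\varphi\,\det Q\,\det\wt Q}.
\]
From $\det M\det Q=r_+r_-\,T_1\det Q$ we get $T_1\varphi^*=r_{-\sigma}\varphi^*$, and likewise $T_2\varphi^*=\wt r_{-\sigma}\varphi^*$. So $\varphi$ and $\varphi^*$ are linearly independent elements of $V(\lambda)$.
\end{proof}

\begin{rema}
The theorem applies to the matrix coefficient $\psi_\ell$ of \cite[Thm. 6.5]{S} when $\tau$ is irrational. Here $\ell$ denotes the spectral parameter of \cite{S}, and $\mathsf{a},\mathsf{b},\mathsf{c},\mathsf{d}$ denote its Askey-Wilson parameters. Take
\[
\omega_1=2,\quad\omega_2=-1/\tau,\quad\lambda=2i\ell+\tfrac12\omega_2,\quad(a_0,a_1,a_2,a_3)=(\mathsf a+\omega_2,\mathsf b,\mathsf c+\omega_2,\mathsf d).
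\]
Shift the integration variable by $\frac12$ and use $G(z)G(-z)=1$. With $\pm$ denoting a product over both signs, this gives
\begin{align*}
\psi_\ell(z)=\int&G\bigl(z+t-\tfrac{\omega+\lambda}2\pm\tfrac{\gamma_2+\gamma_3}2\bigr)\,G\bigl(-z-t-\tfrac{\omega+\lambda}2\pm\tfrac{\gamma_0+\gamma_1}2\bigr)\\
&\times G\bigl(t-\tfrac{\omega-\lambda}2\pm\tfrac{\gamma_0-\gamma_1}2\bigr)\,G\bigl(-t-\tfrac{\omega-\lambda}2\pm\tfrac{\gamma_2-\gamma_3}2\bigr)\,dt.
\end{align*}
Stokman's theorem says that
\[
H(z)=\frac{\psi_\ell(z)}{G(\gamma_0-z)G(\gamma_1-z)G(\gamma_2+z)G(\gamma_3+z)}
\]
satisfies $\D H=c(\lambda)H$. The integral above is the one studied in \cite[\S 5]{B}. It is homogeneous, meromorphic in all variables including the periods, and symmetric in the periods. Hence $H\in V(\lambda)$. If $H\neq0$ and $\operatorname{Re}\ell\neq0$, then $H$ spans $V(\lambda)$ precisely when $(\gamma,\lambda)$ is not degenerate.
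\end{rema}

\section{The joint spectrum and exotic Askey-Wilson functions}

In this section we allow arbitrary eigenvalues. We first estimate $R(z,\lambda)$ for $\lambda$ close to $\frac12\Lambda$. Write
\[
v(\lambda)=\bigl(R(z,\lambda),R(z+\omega_1,\lambda)\bigr)^t,
\]
regarded as a function of $z$, and let $\|\cdot\|_t$ denote the supremum norm on the circle $|z|=t$.

\begin{lem}\label{growth}
Assume \textup{(D)}, and assume that no $2\wh\gamma_j$ is resonant.

{\bf (i)} There is a nonzero entire function $\Pi$ such that the poles of $\Pi(z)R(z,\lambda)$ lie on lines $\lambda=\lambda_0$ with $\lambda_0\in\wh Z$.

{\bf (ii)} $v(\xi)=v(\xi')$ for all $\xi\in\frac12\Lambda$.

{\bf (iii)} There is a $C_0>0$, and for all but countably many $t>0$ there is a $C_t>0$, such that $v$ is regular at $\lambda$ and
\[
e^{-C_tN}\leq\|v(\lambda)\|_t\leq e^{C_tN}
\]
whenever $N\geq1$ and $|\lambda-\xi|\leq e^{-C_0N}$ for some $\xi\in\frac12\Lambda$ with $\|\xi\|\leq N$.
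\end{lem}
\begin{proof}
{\bf (i)} Consider an irreducible component of the polar divisor of $R$ on which $\lambda$ is not constant. For all but countably many of its points $(z,\lambda)$, the function $R(\cdot,\lambda)$ lies in $V(\lambda)$ and has a pole at $z$. Then $z\in Z$ by Proposition \ref{parity}. As $Z$ is countable, the component is a line $z=z_0$. We remove all such poles by a Weierstrass product $\Pi$. The remaining components are lines $\lambda=\lambda_0$, and the same argument for the dual equations gives $\lambda_0\in\wh Z$.

{\bf (ii)} The set $\wh Z$ does not meet $\frac12\Lambda$. Apply Proposition \ref{parity}, with the dual couplings, to $R(z,\cdot)$.

{\bf (iii)} The third equation in \eqref{four} reads
\[
\wh A(\lambda)R(z,\lambda+\omega_1)+\wh A(-\lambda)R(z,\lambda-\omega_1)=\bigl(c(z)-c(\wh\rho)+\wh A(\lambda)+\wh A(-\lambda)\bigr)R(z,\lambda).
\]
Applying $s(\lambda+h)(\D-c(\lambda-\omega_1))$ in the variable $z$ gives the contiguous relation
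\begin{align*}
-s(\omega_1)\wh B(\lambda)R(z,\lambda+\omega_1)={}&s(\lambda+h)\bigl(\D-c(\lambda-\omega_1)\bigr)\bigl[(c(z)-c(\wh\rho))R(z,\lambda)\bigr]\\
&-s(h)\,\frac{\wh B(\lambda)s(\lambda-h)+\wh B(-\lambda)s(\lambda+h)}{s(\lambda)}\,R(z,\lambda).
\end{align*}
The fraction is entire in $\lambda$. We use this relation at $z$ and at $z+\omega_1$, and we eliminate $R(z-\omega_1,\lambda)$ and $R(z+2\omega_1,\lambda)$ by means of $\D R=c(\lambda)R$. The same can be done for $R(z,-\lambda)$, which also satisfies \eqref{four}. The result is
\begin{equation}\label{contiguous}
\wh B(\pm\lambda)\,v(\lambda\pm\omega_1)=L_\pm(z,\lambda)\,v(\lambda),
\end{equation}
where the entries of $L_\pm$ are Laurent polynomials in $\e(\lambda)$ with coefficients meromorphic in $z$.

Choose $t$ such that the circle $|z|=t$ avoids the poles of these coefficients and the zeros of $\Pi(z)\Pi(z+\omega_1)$. Then $v$ is a meromorphic function of $\lambda$ with values in the continuous functions on the circle. Its zeros and poles do not depend on $t$, and its poles lie in $\wh Z$. Its zeros lie in $\wh Z$ too. Indeed, if $R(\cdot,\lambda_0)=0$ with $\lambda_0\notin\wh Z$, then \eqref{contiguous} and its analogue for $\omega_2$ give $R(\cdot,\lambda)=0$ on $\lambda_0+\Lambda$, whence $R=0$.

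Fix a large integer $K$, independent of $t$. Since no $2\wh a_j$ is resonant, we can choose $C_0$ such that $|\xi\pm\wh a_j-\nu|\geq2e^{-C_0N}$ for all $\xi\in\frac12\Lambda$ and $\nu\in\Lambda$ with $\|\xi\|\leq N$ and $\|\nu\|\leq KN$. For $\lambda$ as in the statement it follows that
\begin{equation}\label{far}
|\lambda\pm\wh a_j-\nu|\geq e^{-C_0N}\qquad(\nu\in\Lambda,\ \|\nu\|\leq KN).
\end{equation}
Write $\lambda=\lambda_0+k\omega_1$ with $k\in\Z$ and $0\leq\operatorname{Re}\lambda_0\leq\omega_1$. Then $k=O(N)$ and $|\im\lambda_0|\leq1$. The function $v$ has finitely many zeros and poles in this rectangle, all of them in $\wh Z$. For $K$ large enough, \eqref{far} keeps $\lambda_0$ at distance at least $e^{-C_0N}$ from them. Hence $\log\|v(\lambda_0)\|_t=O(N)$.

The matrices $L_\pm$ are bounded for $|z|=t$ and $|\im\lambda|\leq1$. For $K$ large enough, Lemma \ref{product} and \eqref{far}, applied to each of the four factors of $\wh B$, give
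\[
\prod_{n\in I}|\wh B(\pm(\lambda-n\omega_1))|\geq e^{-O(N)}
\]
for either sign and every interval of integers $I\subseteq[-|k|,|k|]$. Iterating \eqref{contiguous} from $\lambda_0$ to $\lambda$ now gives the regularity and the upper bound. Iterating from $\lambda$ back to $\lambda_0$ gives the lower bound.
\end{proof}

\begin{thm}\label{main2}
Assume \textup{(D)}, and assume that none of $2\wh\gamma_0,\dots,2\wh\gamma_3$ is resonant. For all $\lambda,\mu\in\C$, the space $V(\lambda,\mu)$ is nonzero if and only if
\begin{equation}\label{criterion}
\lim_{N\to\infty}\min\bigl(d_N(\lambda+\mu),d_N(\lambda-\mu)\bigr)^{1/N}=0.
\end{equation}
It is two dimensional if $(\lambda,\mu)$ is matched and, in the normalization $\mu=\lambda$, satisfies condition {\bf b} of Definition \ref{degenerate}. In all other cases its dimension is at most one.
\end{thm}
\begin{proof}
Note that $\gamma$ is not reflectionless, and that $2\rho_S$ is not resonant when $|S|$ is even.

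Suppose that $V(\lambda,\mu)$ contains an element of rank one. It is even by Proposition \ref{parity}. Proposition \ref{rankone}{\bf (ii)} and Lemma \ref{chain}, applied to the pair $(\rho_S,\lambda)$, show that $\lambda\in\pm\rho_S+\Lambda$. So $2\lambda$ is not resonant, and by symmetry neither is $2\mu$. Theorem \ref{main1} therefore applies, and in particular the pair is matched. Theorem \ref{main1} also applies under condition {\bf b}, since then $2\lambda\in\pm2\wh\gamma_j+\Lambda$. In view of Lemma \ref{isotropic}, this proves the assertions on the dimension.

Next let $0\neq f\in V(\lambda,\mu)$. If $f$ has rank one, the pair is matched and \eqref{criterion} holds. Otherwise choose $0\neq g\in V(\mu)$. By \eqref{matrix}, the nonzero matrix $Y=F_gF_f^{-1}$ is $\omega_2$-periodic and satisfies $T_1Y=M_\mu YM_\lambda^{-1}$. This linear system is regular at $x=0$, with eigenvalues $\e(\pm\lambda\pm\mu)$ there. Lemma \ref{laurent} gives \eqref{criterion}.

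Conversely, assume \eqref{criterion}. By \eqref{exist} we may suppose that the pair is not matched. Take $\nu_k=m_k\omega_1+n_k\omega_2$, $N_k$ and $\epsilon_k$ from Lemma \ref{chain}, and put
\[
\lambda_k=\lambda-n_k\omega_2=(-1)^{k+1}\mu+m_k\omega_1+\epsilon_k.
\]
Then
\begin{equation}\label{eigen}
c(\lambda_k)=c(\lambda),\qquad\wt c(\lambda_k)\to\wt c(\mu).
\end{equation}
From $2\lambda=\nu_k+\nu_{k+1}+\epsilon_k+\epsilon_{k+1}$ we obtain $\lambda_k=\xi_k+\eta_k$ and $\lambda_{k+1}=\xi_k'+\eta_k$, where
\[
\xi_k=\tfrac12(m_k+m_{k+1})\omega_1+\tfrac12(n_{k+1}-n_k)\omega_2,\qquad\eta_k=\tfrac12(\epsilon_k+\epsilon_{k+1}).
\]
Here $\|\xi_k\|=\|\xi_k'\|\leq N_{k+1}$ and $|\eta_k|^{1/N_{k+1}}\to0$.

By Lemma \ref{growth}, the function $\eta\mapsto v(\xi_k'+\eta)-v(\xi_k+\eta)$ vanishes at $\eta=0$. It is holomorphic, with norm at most $2e^{C_tN_{k+1}}$, on the disc $|\eta|\leq e^{-C_0N_{k+1}}$. For large $k$ the Schwarz lemma gives
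\[
\|v(\lambda_{k+1})-v(\lambda_k)\|_t\leq2e^{(C_t+C_0)N_{k+1}}|\eta_k|\leq\tfrac12e^{-(C_t+1)N_{k+1}}.
\]
The entire functions $\Pi(z)R(z,\lambda_k)$ thus converge uniformly on arbitrarily large circles, hence locally uniformly on $\C$. So
\begin{equation}\label{exotic}
f(z)=\lim_{k\to\infty}R(z,\lambda-n_k\omega_2)
\end{equation}
is meromorphic, and $f\in V(\lambda,\mu)$ by \eqref{eigen}. Finally, for large $k$,
\[
\sum_{j\geq k}\|v(\lambda_{j+1})-v(\lambda_j)\|_t<e^{-C_tN_{k+1}}\leq\|v(\lambda_k)\|_t,
\]
so $f\neq0$.
\end{proof}

We call the functions \eqref{exotic} \emph{exotic Askey-Wilson functions}. They exist in abundance.

\begin{cor}\label{many}
Under the assumptions of Theorem \ref{main2}, the joint eigenvalues of $(\D,\wt\D)$ off $\Gamma$ form an uncountable dense subset of $[-2,2]^2$ of Hausdorff dimension zero. Each of them has multiplicity one.
\end{cor}
\begin{proof}
Let $(\lambda,\mu)$ be unmatched and satisfy \eqref{criterion}. By Lemma \ref{chain}, for infinitely many $N$ the point $(2\lambda,2\mu)$ is within $e^{-N}$ of one of the $O(N^4)$ points $(\nu,\nu^*)\in\Lambda^2$ with $\|\nu\|,\|\nu^*\|\leq2N$. Such points are real and form a set of Hausdorff dimension zero.

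To construct such pairs, take any $\nu_0,\nu_1\in\Lambda$ and $\epsilon>0$. Since $\Lambda$ is dense, we can recursively choose $\nu_{k+2}\in\Lambda$ with
\[
\|\nu_{k+2}\|>\|\nu_{k+1}\|,\qquad|\nu_{k+2}-\nu_k|<\epsilon\,2^{-k}e^{-k\|\nu_{k+1}\|}.
\]
Define $\lambda,\mu$ by $\lambda+\mu=\lim\nu_{2k}$ and $\lambda-\mu=\lim\nu_{2k+1}$. For $\|\nu_k\|\leq N\leq\|\nu_{k+1}\|$ we have $\min_\pm d_N(\lambda\pm\mu)\leq2\epsilon e^{-kN}$, so \eqref{criterion} holds.

The two limits can be made to avoid any given countable set $\{\zeta_1,\zeta_2,\dots\}$. Indeed, choose $\nu_{2k}$ and $\nu_{2k+1}$ different from $\zeta_k$, and make all later steps small enough. This produces uncountably many unmatched pairs with $\lambda+\mu$ and $\lambda-\mu$ within $2\epsilon$ of $\nu_0$ and $\nu_1$.
\end{proof}

The Diophantine condition in Theorem \ref{main2} cannot be weakened.

\begin{prop}\label{sharp}
If \textup{(D)} fails, then there is a pair $(\lambda,\mu)$ satisfying \eqref{criterion} such that $V(\lambda,\mu)=0$ for every $\gamma$.
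\end{prop}
\begin{proof}
Choose nonzero $\theta_k\in\Lambda$ with $|\theta_k|\leq e^{-k\|\theta_k\|}$, $\|\theta_{k+1}\|\geq2\|\theta_k\|$ and $|\theta_{k+1}|\leq\frac13|\theta_k|$. Distinct subsequences have distinct sums. After passing to a subsequence we may thus assume that $\xi=\sum_k\theta_k\notin\Lambda$. For $2\|\theta_k\|\leq N\leq2\|\theta_{k+1}\|$ we have $d_N(\xi)\leq2|\theta_{k+1}|\leq2e^{-kN/2}$. So $(\lambda,\mu)=(i+\xi,i)$ satisfies \eqref{criterion}. This pair is not matched, and Theorem \ref{main1} gives $V(\lambda,\mu)=0$.
\end{proof}

\begin{rema}\label{open}
Some condition on the couplings is needed in Theorem \ref{main2}. For the free couplings \eqref{free}, the space $V(\omega)$ contains the four functions $\exp(\pi iz(\pm\omega_1^{-1}\pm\omega_2^{-1}))$.

Theorems \ref{main1} and \ref{main2} determine $\dim V(\lambda,\mu)$ except in two situations, both with real $\lambda$ and $\mu$. In the first, (D) fails. In the second, some $2\wh\gamma_j$ is resonant and so is $2\lambda$ or $2\mu$. For these we have only the partial information given by \eqref{exist} and Corollary \ref{unique}.
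\end{rema}

\section{Appendix}

We prove Lemma \ref{product}. Put $\alpha=\omega_1/\omega_2$, write $y=|y|\exp(2\pi i\theta)$, and let $t_n=\operatorname{dist}(n\alpha-\theta,\Z)$. Then $\langle q^n-y\rangle\geq t_n$.

Let $\eta=|p\alpha-p'|$ be the least value of $\operatorname{dist}(n\alpha,\Z)$ for $1\leq n\leq N$, attained at $n=p$. By minimality $p$ and $p'$ are coprime. Dirichlet's theorem and (D) give
\[
e^{-C'p}\leq\eta\leq1/p,
\]
with $C'$ depending only on the periods. For distinct $m,n\in I$ we have $t_m+t_n\geq\eta$. Hence $t_n\geq\eta/2$ for all $n\in I\setminus\{n_0\}$, where $n_0$ minimizes $t_n$ on $I$.

Divide $I$ into at most $2N/p$ blocks of at most $p$ consecutive integers. In a block starting at $n_1$, the number $n\alpha-\theta$ differs by at most $1/p$ from $n_1\alpha-\theta+(n-n_1)p'/p$. The latter numbers are distinct modulo $\Z$ and lie in one coset of $p^{-1}\Z$. So the $j$th smallest $t_n$ in the block is at least $(j-3)/(2p)$. The product of all but the three smallest $t_n$ in the block is therefore at least $p!/(2p)^p\geq(2e)^{-p}$. We conclude that
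\[
\prod_{n\in I}\langle q^n-y\rangle\geq\langle q^{n_0}-y\rangle\,\bigl((2e)^{-p}(\eta/2)^3\bigr)^{2N/p}\geq e^{-CN}\min_{n\in I}\langle q^n-y\rangle,
\]
with $C$ depending only on the periods.

\end{document}
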